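# All nonnegative solutions of the valuation equation in stochastic volatility models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Kardaras and Xing proved that the valuation equation of a one-factor stochastic volatility model has a unique nonnegative solution of linear growth if and only if the asset price is a martingale. Under the same assumptions we determine all nonnegative solutions. We impose no growth condition in the volatility and only a Tychonoff condition in the log-price, which is automatic in the Heston, Hull–White and lognormal SABR models. We obtain an exact criterion for uniqueness, extend the martingale criterion beyond linear growth, and list all solutions of linear growth when there is a bubble.

## 1. Setting and previous results

We use the model and assumptions of [BKX]:
$$dS=S\,b(Y)\,dW,\qquad dY=\mu(Y)\,dt+\sigma(Y)\,dB,\qquad W=\rho B+\bar\rho B^\perp .$$
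Here $B,B^\perp$ are independent Brownian motions, $|\rho|<1$ and $\bar\rho=\sqrt{1-\rho^2}$. We assume:

- $\mu(0)\ge0$, $\sigma(0)=b(0)=0$, $\sigma,b>0$ on $(0,\infty)$, and $|\mu|+\sigma\le C(1+y)$.
- $\mu,\sigma^2,b^2,b\sigma$ are $C^1$ on $[0,\infty)$ with locally Hölder derivatives, and $(b^2)'$ has at most polynomial growth.
- The payoff $g\ge0$ is continuous and of at most linear growth.

Write $P_y$ for the law with $Y_0=y$, put $S=xe^X$, and let $\tau_z$ be the hitting time of $z$ by $Y$. The value function is $u(x,y,t)=E_y\,g(xe^{X_t})$, and the valuation equation is
$$v_t=\mathcal Lv:=\tfrac12b^2x^2v_{xx}+\rho b\sigma x\,v_{xy}+\tfrac12\sigma^2v_{yy}+\mu v_y,\qquad v(x,y,0)=g(x).\tag{1}$$

We quote four facts from [BKX].

**(B1)** The function $u$ is continuous on $[0,\infty)^3$ and solves (1) classically in the interior (Lemma 4.2).

**(B2)** Let $\tilde P_y$ be the law of the diffusion with drift $\mu+\rho b\sigma$ and dispersion $\sigma$, and let $\zeta$ be its explosion time. Then
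$$\delta(x,y,t):=x-E_yS_t=x\,\tilde P_y(\zeta\le t).$$
Either $\delta\equiv0$, in which case we say that *$S$ is a martingale*, or $\delta>0$ for all $x,y,t>0$ (Propositions 3.1 and 3.3).

**(B3)** Let $h$ be the least nondecreasing concave majorant of $g$, and let $\eta=\limsup_{x\to\infty}g(x)/x$. Then $h(x)/x\to\eta$ and $u+\eta\delta\le h$ (Lemma 5.3 and the proof of Proposition 5.4).

**(B4)** If $\mu(0)>0$, then $Y$ spends zero time at $0$ (Lemma 6.6).

**The best previous results.** The main theorem of [BKX] concerns solutions with $0\le v\le h$. In this class $u$ is the only solution if $\eta=0$. If $\eta>0$, it is the only solution exactly when $S$ is a martingale. Ekström and Tysk [ET] prove related results for $b=\sqrt y$.

Bayraktar and Xing [BX, Appendix B] recently extended the equivalence to several factors. Their class is again that of linear growth in $x$, and they note that power growth needs a separate analysis. For the Heston model, uniqueness is known under various growth conditions [FP, AT, Bo]. For one-dimensional strict local martingales, see [CL].

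Uniqueness and representation of nonnegative solutions without growth conditions go back to Widder [Wi]. Sufficient conditions for uniqueness are given in [IM]. Representations in the presence of non-uniqueness are known in one space dimension [Kü], and under intrinsic ultracontractivity or semismallness [Mu, MM]. The last two are compactness hypotheses, whereas $\mathcal L$ is invariant under the noncompact group of dilations of $x$. To my knowledge, Theorems 1–3 below are new.

## 2. Results

Fix $T\in(0,\infty]$. A **solution** is a real function $v$ that is continuous on $(0,\infty)\times[0,\infty)\times[0,T)$, is $C^{2,2,1}$ in the interior, satisfies (1), and obeys the following condition at $y=0$.

- **(A)** If $Y$ cannot reach $0$, there is no condition.
- **(B)** If $Y$ can reach $0$ and $\mu(0)=0$, then $v(x,0,t)=g(x)$.
- **(C)** If $Y$ can reach $0$ and $\mu(0)>0$, then every convolution of $v$ in the variables $(\log x,t)$ with a $C_c^\infty$ function has a $y$-derivative that is locally bounded up to $y=0$.

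Condition (C) is local. It replaces the pointwise closure of an auxiliary class used in [BKX]. By [BKX, Proposition 6.9] and Lemma 1 below, every classical solution in the sense of [BKX] is a solution in our sense.

Call $v$ **tempered** if for every $N$ and $t_0<T$ there is $C$ such that
$$|v(x,y,t)|\le C\exp(C\log^2x)\qquad\text{for } y\le N,\ t\le t_0 .$$
This does not restrict growth as $y\to\infty$.

Put $F(y)=\int_1^y b/\sigma$. We say that **(Z)** holds if at least one of the following does:

- $\rho=0$;
- $b/\sigma$ extends to a $C^1$ function on $[0,\infty)$, as in the Heston and lognormal SABR models;
- $Y$ cannot reach $0$, and $F$ and $\frac12\sigma^2F''+\mu F'$ are bounded on $(0,1]$, as in the Hull–White model.

We have $\mathcal L(x^pf(y))=x^pL_pf$, where
$$L_p=\tfrac12\sigma^2\partial_y^2+(\mu+p\rho b\sigma)\partial_y+\tfrac12p(p-1)b^2 .$$
More generally, let $L=\frac12a_2\partial_y^2+a_1\partial_y+a_0$ have $C^1$ coefficients on $(0,\infty)$, with $a_2>0$. Its scale and speed are
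$$\mathfrak s(y)=\int_1^y\exp\Big(-\int_1^z\frac{2a_1}{a_2}\Big)dz,\qquad \mathfrak m(dy)=\frac{2\,dy}{a_2\mathfrak s'} .$$
Call $L$ **open** if $Lf=0$ has a positive solution on some $[a,\infty)$ with
$$\int_a^\infty\Big(\int_y^\infty\frac{d\mathfrak s}{f^2}\Big)f(y)^2\,\mathfrak m(dy)<\infty .\tag{2}$$
This is Feller's explosion test for the operator $f^{-1}L(f\,\cdot)$. Put
$$\mathcal P=\{p\in\mathbb R: L_p\text{ is open}\},\qquad \bar p=\frac1{1-\rho^2}.$$

**Theorem 1 (representation).**

(a) For $p\in\mathcal P$, $y>0$ and $t\in\mathbb R$, the limit
$$K_p(y,t)=\lim_{N\to\infty}\frac{E_y[e^{pX_{\tau_N}};\ \tau_N\le t]}{E_1[e^{pX_{\tau_N}};\ \tau_N\le 1]}$$
exists. It is positive for $t>0$ and has a continuous derivative $k_p=\partial_tK_p$.

(b) The nonnegative tempered solutions are exactly the functions $u+w_\nu$, where
$$w_\nu(x,y,t)=\int_{\mathcal P\times[0,T)}x^p\,k_p(y,t-s)\,\nu(dp,ds)$$
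is extended to $y=0$ by continuity, and $\nu$ is a positive Borel measure with
$$\int K_p(1,t-s)\,\nu(dp,ds)<\infty\qquad\text{for all }t<T.\tag{3}$$
The measure $\nu$ is unique.

(c) Under (Z), every nonnegative solution is tempered.

**Theorem 2 (exact criterion for uniqueness).** Let $L_*=\frac12\sigma^2\partial_y^2+\mu\partial_y-\frac12b^2$.

(a) If $L_*$ is not open, then $\mathcal P=\emptyset$. If $L_*$ is open, then $\mathcal P$ is an interval with $(0,1)\subset\mathcal P\subset(0,\bar p]$. Hence $u$ is the only nonnegative tempered solution if and only if $L_*$ is not open. This condition does not involve $\rho$.

(b) Suppose that $\sigma=\sigma_0y^\gamma$ and $b=b_0y^\beta$ for large $y$, where $0\le\gamma\le1$ and $\beta\ge0$. Then $\mathcal P=\emptyset$ if $\beta+\gamma\le1$, and $\mathcal P\supset(0,\bar p)$ if $\beta+\gamma>1$.

In the Heston model, therefore, $u$ is the only nonnegative solution, with no growth condition and no Feller condition. The Hull–White, GARCH and lognormal SABR models have infinitely many nonnegative solutions for every $\rho$. This includes $\rho\le0$, when $S$ is a martingale.

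**Theorem 3 (the role of the martingale property).** Each bound below is required on every interval $[0,t_0]\subset[0,T)$, with constants $C,m\ge0$ that may depend on $t_0$.

(a) $S$ is a martingale if and only if $u$ is the only tempered solution satisfying
$$v\ge-C(1+x+y^m)\quad\text{everywhere},\qquad v(x_0,y,t)\le C(1+y^m)\quad\text{for one }x_0>0 .$$
In particular, $S$ is a martingale if and only if $u$ is the only nonnegative solution of polynomial growth.

(b) Suppose that $S$ is not a martingale. The solutions with $|v|\le C(1+x+y^m)$ are exactly
$$v=u+x\,\tilde E_y[\phi(t-\zeta);\ \zeta<t],\qquad \phi\in L^\infty_{\rm loc}[0,T),$$
and $\phi$ is unique. Moreover, $0\le v\le h$ if and only if $0\le\phi\le\eta$ a.e.

(c) The exponent of $x$ in the lower bound in (a) is optimal. Take $\mu=y/2$, $\sigma=b=y$ and $\rho=0$. Then $S$ is a martingale, but for every $p>1$ there are infinitely many solutions with $|v|\le C(1+x^p)$.

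The two solutions exhibited in [BKX] are the extreme cases $\phi=0$ and $\phi=\eta$ of (b). All the solutions in (b) have the same gamma $v_{xx}$. I do not claim that temperedness can be dropped when (Z) fails.

The main step is Proposition 6, which shows that $v-u$ is a mixture of powers of $x$. Obtaining exponentials from translation invariance is an idea in the spirit of Choquet–Deny and [KT]. Our proof uses an identity for first passage laws, and needs no Harnack inequality uniform in $y$.

## 3. The mean value property

We use $x$ and $\xi=\log x$ interchangeably as the first argument of a function. Functions with zero initial value are extended by $0$ to $t\le0$. Any expression containing $X_{\tau_N}$ is zero on $\{\tau_N=\infty\}$. Put
$$A_t=\int_0^tb^2(Y)\,ds,\qquad G_t=\int_0^tb(Y)\,dB^\perp,\qquad Z_t=\rho\int_0^tb(Y)\,dB-\tfrac12A_t,$$
so that $X=Z+\bar\rho G$. We use three elementary facts.

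**(E1)** $P_y(\tau_z<\varepsilon)>0$ for all $y,z,\varepsilon>0$.

**(E2)** Uniformly in $y\le N$, the variable $\sup_{s\le t\wedge\tau_N}|X_s|$ has all exponential moments. Given $C$, the variable $\exp(C\sup_{s\le\varepsilon\wedge\tau_N}X_s^2)$ has bounded expectation if $\varepsilon$ is small. Both statements follow by a time change, since $b$ is bounded on $[0,N]$.

**(E3)** For every real $k$ we have $L_0(1+y)^k\le C_k(1+y)^k$ with $C_k\ge0$. Hence
$$P_y(\tau_z\le t)\le e^{C_kt}\Big(\frac{1+y}{1+z}\Big)^k .$$

Say that $v$ has property **(M)** if $v(\xi+X_s,Y_s,t-s)$, $0\le s\le t$, is a $P_y$-local martingale for all $\xi$, $y>0$ and $t<T$. For continuous $v$, this means that the process is a martingale when stopped at the exit of $(X,Y)$ from any bounded rectangle.

**Lemma 1.** Every solution has (M). In case (C), a continuous function that solves (1) in the interior and has (M) is a solution.

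*Proof.* In cases (A) and (B), apply Itô's formula on compact subsets of the interior and use bounded convergence. In case (B) the process is constant after $\tau_0$.

In case (C) we have $(\sigma^2)'(0)>0$. Otherwise $2\mu/\sigma^2\ge1/y$ near $0$, and $0$ would be inaccessible. Let $\bar v$ be a convolution as in (C). Its derivatives in $(\xi,t)$ are convolutions of the same kind.

Assume (C). Then $\bar v_t,\bar v_\xi,\bar v_{\xi\xi},\bar v_y,\bar v_{\xi y}$ are locally bounded up to $y=0$. By the equation, so is $\sigma^2\bar v_{yy}$. Apply Itô's formula to $\bar v(\xi+X_s,Y_s+\varepsilon,t-s)$. Since $\sigma^2(y)\le C\sigma^2(y+\varepsilon)$ locally, the drift is locally bounded uniformly in $\varepsilon$. It tends to $0$ as $\varepsilon\to0$ whenever $Y_s>0$. By (B4), the stopped process for $\bar v$ is a martingale. Letting the mollifier tend to a point mass gives (M).

Conversely, assume (M), and let $(\xi,t)$ range over a compact set on which $\bar v$ is defined. Fix a small $\varepsilon>0$. For small $0<y<z$ put
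$$\theta=\tau_z\wedge\varepsilon\wedge\inf\{s:|X_s|=1\}.$$
Since $\mu\ge\mu(0)/2$ on $[0,z]$, we have $E_y\theta\le2(z-y)/\mu(0)$. Also
$$P_y(Y_\theta\ne z)\le E_y\theta/\varepsilon+E_yX_\theta^2\le CE_y\theta.$$
Using (M) and Fubini's theorem, and then Itô's formula with $z$ frozen, we get
$$\bar v(\xi,y,t)=E_y\bar v(\xi+X_\theta,z,t-\theta)+O(E_y\theta)=\bar v(\xi,z,t)+O(z-y).$$
This is (C). ∎

By (B1), the Markov property and Lemma 1, $u$ is a solution. Likewise $\delta$ is a solution with payoff $0$. Every nonnegative solution satisfies $v\ge u$, because a nonnegative local martingale is a supermartingale.

For Borel $\Phi:\mathbb R\times(-\infty,T)\to[0,\infty]$, put
$$H_N\Phi(\xi,y,t)=E_y\,\Phi(\xi+X_{\tau_N},t-\tau_N).$$

**Lemma 2.** Suppose that $H_N\Phi(\cdot,y_0,\cdot)$ is finite a.e. for some $y_0\in(0,N)$. Then $H_N\Phi$ is a classical solution of $w_t=\mathcal Lw$ on $\mathbb R\times(0,N)\times(-\infty,T)$. Moreover, for $0<y<N$, the $P_y$-law of $(X_{\tau_N},\tau_N)$ on $\{\tau_N<\infty\}$ is absolutely continuous.

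*Proof.* The equation is locally uniformly parabolic with $C^1$ coefficients, so the standard interior theory applies [Li].

Let $\Phi$ be bounded. By the strong Markov property, inside a small cylinder $H_N\Phi$ is the integral of its own boundary values against the exit distribution. For continuous boundary values, such an integral is the classical solution of the Dirichlet problem. By interior Schauder estimates and the monotone class theorem, it is a classical solution for all bounded Borel boundary values.

In general, $H_N(\Phi\wedge j)\uparrow H_N\Phi$. The limit is finite at points with times arbitrarily close to $T$. Harnack's inequality gives local bounds, and Schauder estimates show that the limit solves the equation.

Finally, take $T=\infty$ and let $\Phi$ be the indicator of a null set. Then $H_N\Phi=0$ a.e. by Fubini's theorem, and hence everywhere by continuity. ∎

**Lemma 3.** Let $w\ge0$ be a solution with payoff $0$. If $w$ is tempered or (Z) holds, then
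$$w(\xi,y,t)=E_y\,w(\xi+X_{\tau_N},N,t-\tau_N)\qquad\text{for }0<y<N.\tag{MV}$$

*Proof.* Stop all processes at $\theta=t\wedge\tau_N$, and let $V_s=w(\xi+X_s,Y_s,t-s)$. We must show that $EV_\theta=V_0$.

Suppose that $w$ is tempered. By (E2) there is $\varepsilon>0$ such that, for every $s$, $\sup_{[s,s+\varepsilon]}V$ has finite conditional expectation given $\mathcal F_s$. Thus $E[V_{s+\varepsilon}\mid\mathcal F_s]=V_s$, and we iterate.

Suppose that (Z) holds. Then $Z$ is bounded on $[0,\theta]$ by a constant. This is clear if $\rho=0$, and otherwise follows from
$$\int_0^s b(Y)\,dB=F(Y_s)-F(y)-\int_0^sL_0F(Y)\,ds'.$$
Let $\psi\ge0$ be a mollifier in $\xi$. Let $\bar V$ and $\hat V$ be the processes built from $\bar w=\psi*w$ and from $|\psi'|*w$. Both are nonnegative local martingales.

On $\{Y>0\}$, Itô's formula gives $d\langle\bar V,G\rangle=\bar\rho b^2\bar w_\xi\,ds$. On $\{Y=0\}$ we have $d\langle G\rangle=0$. Hence $|d\langle\bar V,G\rangle|\le C\hat V\,ds$.

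Take $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1=\chi(0)$, and let $R\ge1$. The process $\bar V\chi(G/R)$ is bounded, because $X=Z+\bar\rho G$. Its drift is at most $CR^{-1}(\bar V+\hat V)$ in absolute value. Therefore
$$\big|E[\bar V_\theta\chi(G_\theta/R)]-\bar V_0\big|\le CtR^{-1}(\bar V_0+\hat V_0).$$
Letting $R\to\infty$ gives $E\bar V_\theta=\bar V_0$. So (MV) holds after convolution with every $\psi$. The right side of (MV) is at most $w$, and hence is continuous by Lemma 2. This proves (MV). ∎

## 4. The set of exponents

Let $\lambda_j=\lambda_j(a,N)$ be the Dirichlet eigenvalues of $-L$ on $(a,N)$, where $a>0$. Let $\Gamma^{a,N}_L(s,z,z')$ be the Dirichlet heat kernel with respect to Lebesgue measure. Put
$$\operatorname{Tr}(L;a)=\sup_N\sum_j\frac1{\lambda_j(a,N)},$$
with $1/\lambda=\infty$ for $\lambda\le0$. This quantity is nonincreasing in $a$. The link between such traces and Feller's boundary classification is classical; compare [McK].

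**Lemma 4.**

(a) $L$ is open if and only if $\operatorname{Tr}(L;a)<\infty$ for some $a$.

(b) Suppose that for some $\varepsilon>0$ and some $\Theta$ integrable near $\infty$, we have $\int_0^\varepsilon\Gamma_L^{a,N}(s,z,z)\,ds\le\Theta(z)$ whenever $a<z<N$. Then $L$ is open.

(c) Suppose that $a_0=0$ and $L$ is open. Then either the $L$-diffusion explodes to $\infty$ with positive probability, or $\mathfrak s(\infty)=\infty$ and $\int^\infty\mathfrak s\,d\mathfrak m<\infty$. In the second case, for each $a>0$ the expected hitting time of $a$ is bounded over starting points $y>a$.

*Proof.* Let $f>0$ solve $Lf=0$ on $[a,\infty)$, and put $\hat{\mathfrak s}(y)=\int_a^yf^{-2}d\mathfrak s$. The operator $f^{-1}L(f\,\cdot)$ has no potential, scale $\hat{\mathfrak s}$ and speed $f^2\mathfrak m$. So all $\lambda_j$ are positive, and Mercer's theorem for its Green function gives
$$\sum_j\frac1{\lambda_j}=\int_a^N\hat{\mathfrak s}(y)\Big(1-\frac{\hat{\mathfrak s}(y)}{\hat{\mathfrak s}(N)}\Big)f(y)^2\,\mathfrak m(dy).\tag{4}$$

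(a) The right side of (4) is at most the integral in (2). Conversely, let $\operatorname{Tr}(L;a)<\infty$. The solution with $f(a)=0$ and $f'(a)=1$ has no further zero, since $0$ is never an eigenvalue. After increasing $a$, we have a positive solution on $[a,\infty)$. Replacing it by the solution $f(1+\hat{\mathfrak s})$, we may assume $\hat{\mathfrak s}(\infty)<\infty$. Letting $N\to\infty$ in (4) gives (2).

(b) Choose $a$ with $\int_a^\infty\Theta\le\varepsilon/2$. Then $\sum_j\int_0^\varepsilon e^{-\lambda_js}ds\le\varepsilon/2$. Since $1-e^{-1}>1/2$, every $\lambda_j$ exceeds $1/\varepsilon$. Each summand is then at least $1/(2\lambda_j)$, so $\operatorname{Tr}(L;a)\le\varepsilon$.

(c) Take $f=1$ in (4) and let $N\to\infty$. If $\mathfrak s(\infty)<\infty$, we obtain Feller's condition for explosion. Otherwise we obtain $\int^\infty\mathfrak s\,d\mathfrak m<\infty$. The expected hitting time is then $\int_a^\infty(\mathfrak s(y\wedge z)-\mathfrak s(a))\,\mathfrak m(dz)$, which is bounded in $y$. ∎

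The process $Y$ does not explode, and (E3) with $k=-1$ gives $P_y(\tau_1\le t)\to0$ as $y\to\infty$. By Lemma 4(c),
$$L_0\text{ is not open.}\tag{5}$$

**Proof of Theorem 2.** We prove the assertions about $\mathcal P$. The uniqueness statement then follows from Theorem 1.

(a) Let $\mathfrak m_0$ be the speed measure of $L_0$. That of $L_p$ is $e^{2p\rho F}\mathfrak m_0$. After the substitution $\varphi=e^{p\rho F}f$, the operator $-L_p$ is given on $L^2(\mathfrak m_0)$ by the form
$$q_p(\varphi)=\frac12\int\big[(\sigma\varphi'-p\rho b\varphi)^2+p(1-p)b^2\varphi^2\big]d\mathfrak m_0 .$$
The form of $-L_*$ is $q_*=\frac12\int[(\sigma\varphi')^2+b^2\varphi^2]\,d\mathfrak m_0$.

When the bracket in $q_p$ is expanded, the coefficient of $b^2\varphi^2$ is $p(1-p/\bar p)$. Pointwise comparison of the integrands gives:

- $q_p\le C_pq_*$ for every $p$;
- $q_*\le C_pq_p$ for $0<p<1$;
- $q_p\le C_pq_0$ for $p<0$ and for $p>\bar p$;
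- $q_p\le(p/p')\,q_{p'}$ for $0<p'<p$, because $q_p$ is concave in $p$ and $q_0\ge0$.

By the min–max principle and Lemma 4(a), openness passes from the left side of each inequality to the right side. Together with (5), this proves (a).

(b) Use the coordinate $z=\int_1^y1/\sigma$, and put $\psi=\varphi\sqrt{d\mathfrak m_0/dz}$ and $n=\mu/\sigma-\sigma'/2$. On $L^2(dz)$,
$$2q_p=\int\big[(\psi_z-(n+p\rho b)\psi)^2+p(1-p)b^2\psi^2\big]dz .$$
We may take $a$ large. Then $|n|\le Cy^{1-\gamma}\le C'z$ on $(a,\infty)$.

If $\beta+\gamma\le1$, then also $b\le Cz$, so $q_p\le C\int(\psi_z^2+z^2\psi^2)\,dz$. Test with the first $j$ Dirichlet sine functions on $(z(a),z(a)+\sqrt j)$. This gives $\lambda_j\le C_aj$ once $N$ is large enough. Hence the trace is infinite.

If $\beta+\gamma>1$, then $n=o(b)$, $b_z=o(b^2)$, and eventually $b\ge z^r$ for some $r>1$. Expand the square and use
$$-2\int b\psi\psi_z=\int b_z\psi^2,\qquad |2n\psi\psi_z|\le\tfrac12\psi_z^2+2n^2\psi^2.$$
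For $0<p<\bar p$ and large $a$, this gives $q_p\ge c\int(\psi_z^2+z^{2r}\psi^2)\,dz$. The eigenvalues are therefore bounded away from $0$. Neumann bracketing on unit intervals shows that at most $C\lambda^{1/2+1/(2r)}$ of them lie below $\lambda$, uniformly in $N$. The exponent is less than $1$, so the trace is finite. ∎

## 5. Nonnegative solutions are mixtures of powers

Let $\ell^z$ be the occupation density of $Y$ at $z>0$, with respect to Lebesgue measure. Put $\Xi_s=(X_s,A_s,s)$, and define a measure on $\mathbb R\times[0,\infty)^2$ by
$$\Lambda_z^N(\cdot)=E_z\int_0^{\tau_N}\mathbf 1\{\Xi_s\in\cdot\}\,d\ell^z_s .$$
The next identity is a form of the size-bias (Mecke) formula for infinitely divisible laws.

**Lemma 5.** For $0<y\le z<N$ and Borel $\Psi\ge0$,
$$E_y\big[\ell^z_{\tau_N}\Psi(\Xi_{\tau_N})\big]=\int E_y\big[\Psi(\omega+\Xi_{\tau_N})\big]\,\Lambda_z^N(d\omega).$$

*Proof.* Let $\Pi_{y,z}$ be the $P_y$-law of $\Xi_{\tau_z}$ on $\{\tau_z<\infty\}$. Since $\Xi$ is additive and $Y$ is continuous, $\Pi_{y,N}=\Pi_{y,z}*\Pi_{z,N}$.

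Write $\ell^z_{\tau_N}=\int_0^\infty\mathbf 1\{\vartheta_l<\tau_N\}\,dl$, where $\vartheta$ is the inverse of $\ell^z$. Apply the strong Markov property at $\tau_z$ and at $\vartheta_l$. At both times $Y=z$. So the left side is the integral of $\Psi$ against
$$\Pi_{y,z}*\Lambda_z^N*\Pi_{z,N}=\Lambda_z^N*\Pi_{y,N}.\qquad∎$$

Let $\theta_\varepsilon$ be the time at which $s+A_s$ reaches $\varepsilon$. The process $Y$ run on this clock has generator $\check L=(1+b^2)^{-1}L_0$. For $a<z<N$,
$$\int_0^\varepsilon\Gamma^{a,N}_{L_p}(s,z,z)\,ds=E_z\int_0^{\varepsilon\wedge\tau_a\wedge\tau_N}e^{pX_s}\,d\ell^z_s,\tag{6}$$
$$\int_0^\varepsilon\Gamma^{a,N}_{\check L}(s,z,z)\,ds=(1+b^2(z))\,E_z\,\ell^z_{\theta_\varepsilon\wedge\tau_a\wedge\tau_N}.\tag{7}$$
To see this, replace the last argument of $\Gamma$ and the level of the local time by $z'$. The Feynman–Kac and occupation formulas give equality for a.e. $z'$, and both sides are continuous in $z'$.

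**Proposition 6.** Let $w\ge0$ be continuous, vanish for $t\le0$, and satisfy (MV). Then for $y>0$,
$$w(\xi,y,t)=\int_{\mathbb R} e^{p\xi}\,M(y,t;dp).$$
The finite positive measures $M(y,t;\cdot)$ are unique and weakly continuous in $(y,t)$.

*Proof.* For $D>0$ put
$$r_N^D(\xi,y,t)=E_y\big[w(\xi+X_{\tau_N},N,t-\tau_N);\ A_{\tau_N}\le D\big].$$
By (MV) and the strong Markov property, $r^D_N\le w$ and $r_N^D$ decreases in $N$. Call the limit $r^D$. It is the contribution of paths that reach infinity with integrated variance at most $D$. We first show that $r^D=0$.

*Step 1: a consequence of $r^D\ne0$.* Suppose that for some $y,R>0$ and $t_0<T$,
$$I=\int_0^{t_0}\!\!\int_{-R}^Rr^D(\xi,y,t)\,d\xi\,dt>0 .$$
Choose $\varepsilon\in(0,1]$ with $t_0+\varepsilon<T$, and let $Q=\{\omega:|\omega_1|\le4,\ \omega_2+\omega_3\le\varepsilon\}$. Apply Lemma 5 to
$$\Psi(\omega)=w(\xi+\omega_1,N,t-\omega_3)\,\mathbf 1\{\omega_2\le D+1\}.$$
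Wherever $\Psi(\Xi_{\tau_N})\ne0$, we have
$$\int_y^N(1+b^2(z))\,\ell^z_{\tau_N}\,dz\le\tau_N+A_{\tau_N}\le t+D+1 .$$
Consequently, for $0\le t<T$,
$$(t+D+1)\,w(\xi,y,t)\ge\int_y^N(1+b^2(z))\int_Qr^D(\xi+\omega_1,y,t-\omega_3)\,\Lambda_z^N(d\omega)\,dz .$$
Integrate over $|\xi|\le R+4$ and $0\le t\le t_0+\varepsilon$. For each $\omega\in Q$, the shifted $r^D$ has integral at least $I$. The left side is finite and independent of $N$. Letting $N\to\infty$ gives
$$\int_y^\infty(1+b^2(z))\,E_z\int_0^{\theta_\varepsilon}\mathbf 1\{|X_s|\le4\}\,d\ell_s^z\ dz<\infty.\tag{8}$$

*Step 2: a contradiction.* Let $\bar\ell(z)=E_z\ell^z_{\theta_\varepsilon}$, which is finite by Tanaka's formula. The strong Markov property gives Kac's moment bound
$$E_z(\ell^z_{\theta_\varepsilon})^2=2E_z\int_0^{\theta_\varepsilon}(\ell^z_{\theta_\varepsilon}-\ell^z_s)\,d\ell_s^z\le2\bar\ell(z)^2 .$$
Since $A_{\theta_\varepsilon}\le1$, Doob's inequality gives
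$$P_z\Big(\sup_{s\le\theta_\varepsilon}|X_s|>4\Big)\le(7/2)^{-2}<1/8.$$
By Cauchy–Schwarz, this event contributes at most $\bar\ell(z)/2$ to $\bar\ell(z)$. So the expectation in (8) is at least $\bar\ell(z)/2$, and $\int^\infty(1+b^2)\bar\ell\,dz<\infty$.

By (7) and Lemma 4(b), $\check L$ is open. But $-\check L$ has the form $q_0$ and the larger weight $(1+b^2)\mathfrak m_0$. Its eigenvalues are therefore at most those of $-L_0$. Thus $L_0$ is open, contradicting (5).

Hence $r^D(\cdot,y,\cdot)=0$ a.e. for every $y>0$. The strong Markov property and dominated convergence give $r^D\le H_N[r^D(\cdot,N,\cdot)]$ for $y<N$. By the absolute continuity in Lemma 2, $r^D=0$ everywhere.

*Step 3: Gaussian factors.* Let $\mathcal E$ be the set of everywhere finite functions $\xi\mapsto\int e^{p\xi}M(dp)$ with $M\ge0$. It is closed under finite pointwise limits. Indeed, bounds at all integers $\xi$ make the measures tight and each exponential uniformly integrable. By uniqueness of Laplace transforms, the measures then converge weakly.

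Given $B$, the variable $X_{\tau_N}$ is Gaussian with variance $\bar\rho^2A_{\tau_N}$. On $\{A_{\tau_N}>D\}$, we can split off an independent Gaussian of variance $d=\bar\rho^2D$. Let $\gamma_d$ be its density. As a function of $\xi$, we then have $w-r_N^D=\gamma_d*f$ for some $f\ge0$. Hence
$$e^{\xi^2/(2d)}(w-r_N^D)=\int e^{\xi\xi'/d}\gamma_d(\xi')f(\xi')\,d\xi'\in\mathcal E .$$
Let $N\to\infty$ and then $D\to\infty$. This gives $w(\cdot,y,t)\in\mathcal E$. Weak continuity of $M$ follows from continuity of $w$. ∎

## 6. The kernels

Put
$$\pi^p_{y,N}(ds)=E_y[e^{pX_{\tau_N}};\ \tau_N\in ds],\qquad c_N(p)=\pi^p_{1,N}([0,1]).$$
For $0<y<N$, the measure $\pi^p_{y,N}$ is locally finite by (E2) and absolutely continuous by Lemma 2. By (E1), it charges every interval $[0,\varepsilon]$.

**Lemma 7.** Theorem 1(a) holds. The function $k_p(y,t)$ is jointly Borel in $(p,y,t)$, and $x^pk_p$ satisfies (MV). If $f$ is as in (2) for $L_p$, then
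$$\lim_{N\to\infty}f(N)c_N(p)\in(0,\infty),\qquad \liminf_{y\to\infty}\frac{K_p(y,t)}{f(y)}>0\quad\text{for }t>0.\tag{9}$$

*Proof.* Increase $a$, and extend $f$ from $[a,\infty)$ to a positive $C^2$ function on $[0,\infty)$ that is constant near $0$. Then $c=L_pf/f$ is bounded. Let $\hat P_y$ be the law of the diffusion with dispersion $\sigma$ and locally Lipschitz drift $\mu+p\rho b\sigma+\sigma^2f'/f$. Let $\zeta$ be its explosion time.

By (2), $\hat{\mathfrak s}(\infty)<\infty$, so $\hat P_y(\tau_a<\zeta)\to0$ as $y\to\infty$. Also, by (2) and dominated convergence,
$$\hat E_y[\zeta\wedge\tau_a]\le\int_a^\infty\big(\hat{\mathfrak s}(\infty)-\hat{\mathfrak s}(y\vee z)\big)f(z)^2\,\mathfrak m(dz)\to0 .$$
Thus
$$\hat P_y(\zeta\le\varepsilon)\to1\quad\text{as }y\to\infty,\text{ for every }\varepsilon>0.\tag{10}$$

The process $e^{pX_s-\int_0^sc(Y)}f(Y_s)/f(y)$ is a stochastic exponential whose integrands are bounded up to $\tau_N$. Girsanov's theorem gives
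$$f(N)\pi^p_{y,N}(ds)=f(y)\,\hat E_y\big[e^{\int_0^{\tau_N}c(Y)};\ \tau_N\in ds\big].$$
As $N\to\infty$, this converges vaguely on $[0,\infty)$ to
$$\kappa_y(ds)=f(y)\,\hat E_y\big[e^{\int_0^\zeta c(Y)};\ \zeta\in ds\big].\tag{11}$$
The strong Markov property gives $\kappa_y=\pi^p_{y,N}*\kappa_N$. So $\kappa_y$ is absolutely continuous, and by (10) it charges every $[0,\varepsilon]$. Hence the limit defining $K_p$ exists and equals $\kappa_y([0,t])/\kappa_1([0,1])$. Now (9) follows from (10) and (11).

Let $\tilde k$ be any Borel density of $K_p(N,dt)$. For $y<N$, the function $H_N[x^p\tilde k]$ is $x^p$ times a density of $K_p(y,dt)$. It is continuous by Lemma 2. So $k_p$ exists and is continuous, and the choice $\tilde k=k_p(N,\cdot)$ gives (MV). Joint measurability follows from the limit formula for $K_p$. ∎

**Lemma 8.** Let $p\in\mathcal P$. If $p<1$, or if $S$ is a martingale, then $y^{-m}K_p(y,t)\to\infty$ as $y\to\infty$, for all $m$ and all $t>0$.

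*Proof.* By (9), it suffices to show that $y^{-m}f(y)\to\infty$ for every $m$.

If $0<p<1$, Hölder's inequality gives $c_N(p)\le P_1(\tau_N\le1)^{1-p}$. By (E3), this decays faster than every power of $N$. The first part of (9) gives the claim.

Now let $p\ge1$ and let $S$ be a martingale. Then $1\in\mathcal P$ by Section 4, and the $L_1$-diffusion does not explode by (B2). So the second case of Lemma 4(c) holds for $L_1$.

Suppose that $p>1$. By Lemma 4(c), there is $t_1$ such that for all $y>a$,
$$E_y[e^{X_{\tau_a}};\ \tau_a\le t_1]=\tilde P_y(\tau_a\le t_1)\ge\tfrac12 .$$
The process $e^{pX}f(Y)$ stopped at $\tau_a$ is a supermartingale. Together with Hölder's inequality, this gives
$$f(y)\ge f(a)\,E_y[e^{pX_{\tau_a}};\ \tau_a\le t_1]\ge f(a)\,2^{-p}\,P_y(\tau_a\le t_1)^{1-p}.$$
The claim follows from (E3) with $k$ large and negative.

Suppose that $p=1$, and let $\mathfrak s,\mathfrak m$ belong to $L_1$. Then $f=c_1+c_2\mathfrak s$. Positivity, (2) and $\mathfrak s(\infty)=\infty$ force $c_2>0$. For $I_j=[2^j,2^{j+1}]$, Cauchy–Schwarz and the linear growth of $\sigma$ give
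$$\big(\mathfrak s(2^{j+1})-\mathfrak s(2^j)\big)\,\mathfrak m(I_j)\ge2\Big(\int_{I_j}\frac{dy}\sigma\Big)^2\ge c>0 .$$
On the other hand, $\mathfrak s(2^j)\mathfrak m(I_j)\to0$, because $\int^\infty\mathfrak s\,d\mathfrak m<\infty$. Hence $\mathfrak s(2^{j+1})/\mathfrak s(2^j)\to\infty$, and $\mathfrak s$ grows faster than every power. ∎

## 7. Proof of Theorem 1(b) and (c)

**Each $u+w_\nu$ is a tempered solution.** Let $\nu$ satisfy (3). It is $\sigma$-finite, since $K_p(1,t)>0$ for $t>0$. By Tonelli's theorem, $w_\nu$ satisfies (MV). Since $\mathcal P\subset(0,\bar p]$,
$$w_\nu\le(1+x^{\bar p})\,w_\nu|_{x=1}.\tag{12}$$
By (3) and (12), $w_\nu$ is finite a.e. on $\{y=1\}$. By Lemma 2, it solves the equation classically for all $y>0$ and $t\in(-\infty,T)$. It vanishes for $t\le0$.

Define $w_\nu$ at $y=0$ by the right side of (MV). The strong Markov property shows that this does not depend on $N$. Then (12) at level $N$, (MV) and (E2) show that $w_\nu$ is tempered.

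We check continuity at $y=0$ using (MV) with $N=1$. The integrands are uniformly integrable by (12) and (E2).

- If $\mu(0)=0$, then $\mu(y)\le Cy$ on $[0,1]$. So $P_y(\tau_1\le t)\le e^{Ct}y$, and $w_\nu\to0$ locally uniformly as $y\to0$.
- If $\mu(0)>0$, then $\tau_y\downarrow0$ $P_0$-a.s. as $y\downarrow0$, by (B4). Given $\tau_y<\infty$, the pair $(X_{\tau_1}-X_{\tau_y},\tau_1-\tau_y)$ has the $P_y$-law of $(X_{\tau_1},\tau_1)$. Continuity at $y=0$ thus follows from continuity on $\{y=1\}$.

The first item also gives boundary condition (B). By (MV) and the Markov property, the process in (M) stopped at $\tau_N$ is a martingale. Lemma 1 then gives (C).

**Every solution has this form.** Let $v\ge0$ be a solution, and suppose that $v$ is tempered or that (Z) holds. Lemma 3 and Proposition 6 apply to $w=v-u\ge0$.

For integers $n\ge1$, the measure $M(n,t;dp)\,dt$ is finite on $\mathbb R\times[0,t_0]$ for each $t_0<T$. Choose a finite measure $\alpha(dp)$ with respect to which all their $p$-marginals are absolutely continuous, and disintegrate:
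$$M(n,t;dp)\,dt=\alpha(dp)\,M_n^p(dt).$$
Apply uniqueness of Laplace transforms to (MV). For $\alpha$-a.e. $p$, the measures $M_n^p$ are locally finite and
$$M_n^p=\pi^p_{n,N}*M_N^p\quad\text{on }[0,T),\qquad\text{for all integers }1\le n<N.\tag{13}$$
Fix such a $p$. If $M_1^p=0$, then every $M_N^p$ vanishes, because $\pi^p_{1,N}$ charges every $[0,\varepsilon]$. In that case put $\nu^p=0$.

Suppose that $M_1^p\ne0$. We claim that $p\in\mathcal P$. Choose $t=t_0+\varepsilon<T$ with $\varepsilon>0$ and $M_1^p([0,t_0])>0$. Apply Lemma 5 with $y=1$ and $\Psi(\omega)=e^{p\omega_1}M_N^p([0,t-\omega_3])$. Wherever $\Psi(\Xi_{\tau_N})\neq0$, we have $\int_1^N\ell^z_{\tau_N}dz\le t$. So (13) gives
$$t\,M_1^p([0,t])\ge M_1^p([0,t_0])\int_1^NE_z\int_0^{\varepsilon\wedge\tau_N}e^{pX_s}\,d\ell_s^z\ dz .$$
Let $N\to\infty$. By (6) and Lemma 4(b), $L_p$ is open, as claimed.

Put $\nu_N^p=c_N(p)M_N^p$. Then (13) reads
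$$M_n^p=\frac{\pi^p_{n,N}}{c_N(p)}*\nu_N^p .$$
Taking $n=1$, for $t+\varepsilon<T$ we get
$$\limsup_{N\to\infty}\nu_N^p([0,t])\le \frac{M_1^p([0,t+\varepsilon])}{K_p(1,\varepsilon)}<\infty .$$
So $(\nu_N^p)$ is vaguely relatively compact on $[0,T)$. Convolution on $[0,T)$ is jointly vaguely continuous. Hence every limit point $\nu^p$ satisfies
$$M_n^p=K_p(n,dt)*\nu^p\qquad\text{for all }n.\tag{14}$$

We use Titchmarsh's theorem [Ti] in the following form. If the convolution of two locally finite signed measures on $[0,T)$ vanishes there, and $0$ lies in the support of one, then the other vanishes. Thus (14) with $n=1$ determines $\nu^p$. The whole sequence $\nu_N^p$ therefore converges, and $p\mapsto\nu^p$ is measurable.

Put $\nu(dp,ds)=\alpha(dp)\,\nu^p(ds)$. By (14),
$$\int_0^tw(\xi,n,t')\,dt'=\int e^{p\xi}K_p(n,t-s)\,\nu(dp,ds).$$
This gives (3) and shows that $w=w_\nu$ on each level $y=n$. By (MV) and continuity, $w=w_\nu$ everywhere. In particular $v$ is tempered, which proves (c).

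**Uniqueness of $\nu$.** Suppose that $w_\nu=w_{\nu'}$, and disintegrate both measures against a common $\alpha(dp)$. Uniqueness of Laplace transforms gives $K_p(1,dt)*\nu^p=K_p(1,dt)*\nu'^p$ for $\alpha$-a.e. $p$. Titchmarsh's theorem gives $\nu^p=\nu'^p$. ∎

## 8. Proof of Theorem 3

In (a) and (b) we may shorten the horizon so that the constants are uniform. Let $v\ge-C(1+x+y^m)$ be a tempered solution. The local martingale $v(S_s,Y_s,t-s)+C(1+S_s)$ is bounded below by the integrable variable $-C\sup_{s\le t}Y_s^m$. It is therefore a supermartingale, which gives $v-u+C\delta\ge0$. Theorem 1 with payoff $0$ yields
$$v-u+C\delta=w_\nu,\qquad \int_0^tw_\nu\,dt'=\int x^pK_p(y,t-s)\,\nu(dp,ds).\tag{15}$$

**(a)** Let $S$ be a martingale, so that $\delta=0$. If $\nu\ne0$, choose $t<T$ with $\nu(\mathcal P\times[0,t))>0$. By Lemma 8 and Fatou's lemma, the integral in (15) at $x=x_0$ grows faster than every power of $y$. This contradicts the upper bound, so $v=u$.

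If $S$ is not a martingale, then $u+\delta$ is a second nonnegative solution of at most linear growth.

**(b)** Here $w_\nu\le C'(1+x+y^m)$. Letting $x\to\infty$ in (15) shows that $\nu$ does not charge $\{p>1\}$. Letting $y\to\infty$ and using Lemma 8 shows that it does not charge $\{p<1\}$. So $w_\nu/x$ does not depend on $x$, and letting $x\to\infty$ gives $w_\nu/x\le C'$.

Since the $L_1$-diffusion explodes, we may take $f=1$ and $c=0$ in (11). Thus, for some positive measure $\lambda$ on $[0,T)$,
$$x^{-1}w_\nu\,dt=\tilde P_y(\zeta\in\cdot)*\lambda .$$
By (10), the right side tends vaguely to $\lambda$ as $y\to\infty$. Hence $\lambda\le C'dt$, and the stated formula holds with $\phi=d\lambda/dt-C$. Moreover,
$$\phi(t)\,dt=\lim_{y\to\infty}x^{-1}(v-u)(x,y,t)\,dt\quad\text{vaguely}.\tag{16}$$
So $\phi$ is unique and does not depend on the shortened horizon. Conversely, Theorem 1 applied to $\phi^+$ and $\phi^-$ shows that every $\phi\in L^\infty_{\rm loc}$ gives a solution. This solution clearly satisfies the bound.

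If $0\le v\le h$, then $0\le(v-u)/x\le h(x)/x$. The middle term does not depend on $x$, so it is at most $\eta$. By (16), $0\le\phi\le\eta$ a.e. Conversely, if $0\le\phi\le\eta$, then $u\le v\le u+\eta\delta\le h$ by (B3).

**(c)** In this model $Y=ye^B$, so we are in case (A). Since $\rho=0$, $S$ is a martingale by (B2). Fix $p>1$ and put $c=\sqrt{p(p-1)}$. Then $L_p=\frac12\big((y\partial_y)^2+c^2y^2\big)$, so the Bessel function $J_{\sqrt{2\lambda}}(cy)$ solves $L_pf=\lambda f$.

As in the contour integral form of Tychonoff's example, put
$$w(y,t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\lambda t-\lambda^{3/4}}J_{\sqrt{2\lambda}}(cy)\,d\lambda .$$
Schläfli's formula [Wa, §6.2] states that, for $r>0$,
$$J_\alpha(r)=\frac1\pi\int_0^\pi\cos(\alpha\theta-r\sin\theta)\,d\theta-\frac{\sin\alpha\pi}\pi\int_0^\infty e^{-\alpha\theta-r\sinh\theta}\,d\theta .$$
For $\operatorname{Re}\alpha\ge1$, it gives $|J_\alpha(r)|\le2e^{\pi|\alpha|}$ for all $r\ge0$. It also gives bounds $Ce^{\pi|\alpha|}$ for the $r$-derivatives, locally uniformly in $r>0$.

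On $\operatorname{Re}\lambda\ge1$ we have $\operatorname{Re}\sqrt{2\lambda}\ge1$ and $\operatorname{Re}\lambda^{3/4}\ge\cos(3\pi/8)|\lambda|^{3/4}$. So the integral converges absolutely and may be differentiated under the integral sign. The function $w$ is real, continuous on $[0,\infty)\times\mathbb R$, bounded by $Ce^t$, and solves $w_t=L_pw$ for $y>0$.

Closing the contour to the right shows that $w=0$ for $t\le0$. By uniqueness of Fourier transforms, $w\not\equiv0$. Translate time so that the support of $w$ begins at $t=0$. Then $u+\varepsilon x^pw$, $\varepsilon\in\mathbb R$, are distinct solutions with the required bound. ∎

## References

[AT] B. Alziary, P. Takáč, *The Heston stochastic volatility model has a boundary trace at zero volatility*, arXiv:2004.00444.

[BKX] E. Bayraktar, C. Kardaras, H. Xing, *Valuation equations for stochastic volatility models*, SIAM J. Financial Math. 3 (2012), 351–373. Numbering follows arXiv:1004.3299.

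[BX] E. Bayraktar, H. Xing, *Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions*, arXiv:2611.07083.

[Bo] R. R. Boyko, *On non-uniqueness of solutions to degenerate parabolic equations in the context of option pricing in the Heston model*, arXiv:2511.11288.

[CL] U. Çetin, K. Larsen, *Uniqueness in Cauchy problems for diffusive real-valued strict local martingales*, Trans. Amer. Math. Soc. Ser. B 10 (2023), 381–406.

[ET] E. Ekström, J. Tysk, *The Black–Scholes equation in stochastic volatility models*, J. Math. Anal. Appl. 368 (2010), 498–507.

[FP] P. M. N. Feehan, C. A. Pop, *Stochastic representation of solutions to degenerate elliptic and parabolic boundary value and obstacle problems with Dirichlet boundary conditions*, arXiv:1204.1317.

[IM] K. Ishige, M. Murata, *Uniqueness of nonnegative solutions of the Cauchy problem for parabolic equations on manifolds or domains*, Ann. Scuola Norm. Sup. Pisa (4) 30 (2001), 171–223.

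[KT] A. Korányi, J. C. Taylor, *Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces*, Proc. Amer. Math. Soc. 94 (1985), 273–278.

[Kü] U. Küchler, *On parabolic functions of one-dimensional quasidiffusions*, Publ. RIMS Kyoto Univ. 16 (1980), 269–287.

[Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[McK] H. P. McKean, *Elementary solutions for certain parabolic partial differential equations*, Trans. Amer. Math. Soc. 82 (1956), 519–548.

[MM] P. J. Méndez-Hernández, M. Murata, *Semismall perturbations, semi-intrinsic ultracontractivity, and integral representations of nonnegative solutions for parabolic equations*, arXiv:0905.2617.

[Mu] M. Murata, *Integral representations of nonnegative solutions for parabolic equations and elliptic Martin boundaries*, J. Funct. Anal. 245 (2007), 177–212.

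[Ti] E. C. Titchmarsh, *The zeros of certain integral functions*, Proc. London Math. Soc. (2) 25 (1926), 283–302.

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.

[Wi] D. V. Widder, *Positive temperatures on an infinite rod*, Trans. Amer. Math. Soc. 55 (1944), 85–95.
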